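\documentclass{amsart}
\usepackage{amscd,amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\MSpec}{MSpec}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fan}{Fan}\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator*{\holim}{holim}\DeclareMathOperator*{\hocolim}{hocolim}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}
\title{Regular blow-ups and $cdh$ descent over the field with one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Haesemeyer's criterion for $cdh$ descent inside the category of
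monoid schemes. No base ring is involved, only monomial centers of
codimension two are used, and the presheaf may take values in any
$\infty$-category. Equivariant and unstable descent theorems for toric
schemes over arbitrary rings follow.
\end{abstract}
\maketitle

\section*{}

We show that Haesemeyer's descent criterion \cite{H}, \cite[3.12]{CHSW}
holds for functors which are defined only on monoid schemes. The following
statement is a special case of Theorem \ref{main}.

\begin{thm}\label{intro}
Let $\cF$ be a presheaf on the category of separated pctf monoid schemes of
finite type, with values in spaces, spectra or any other
$\infty$-category. Suppose that $\cF$ has the Mayer-Vietoris property for
Zariski squares, for finite abstract blow-ups, and for blow-ups of affine
toric monoid schemes along regular sequences of two monomials. Then $\cF$
has the Mayer-Vietoris property for every abstract blow-up.
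\end{thm}

The closest earlier result is due to Corti\~nas, Haesemeyer, Walker and
Weibel \cite[14.3]{CHWW}. They reach this conclusion for a presheaf of
spectra which extends, together with its descent properties, to the
schemes essentially of finite type over a regular noetherian ring $k$
containing an infinite field. The extension is needed because their centers
are generic reductions of ideals, and these are not monomial. They also
define the intrinsic hypothesis, under the name \emph{weak $cdh_k$ descent},
and leave open whether it depends on $k$ \cite[13.2.1]{CHWW}. We show that it
is equivalent to $cdh$ descent for every $k$ (Corollary \ref{weak}). Since
our centers are monomial, the criterion also holds for torus-equivariant
theories (Corollary \ref{schemes}). Smooth blow-ups cannot take the place of
the regular ones (Proposition \ref{sharp}).

The difficulty is that a singular toric variety may have no usable center.
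On the variety of a pentagonal cone, for instance, any two non-unit
monomials vanish along a common divisor. We therefore exhibit a cone as a
retract of a cone of larger dimension which does have a regular center, and
blow that up. Repeating this need not produce a subdivision of the original
cone. We show that it can be made to produce cones whose images in the
original one are arbitrarily small. An induction on dimension then finishes
the proof, by an argument modelled on the theorem of small chains in
singular homology.

Section \ref{sec:strata} reduces the problem to one about cones, and
Section \ref{sec:cuts} treats simplicial cones. The shrinking process is
described for convex sets in Section \ref{sec:shrink} and realized by cones
in Section \ref{sec:split}. Section \ref{sec:main} contains the main theorem
and its consequences.

For $K$-theory and its relatives, $cdh$ descent is now known in great
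generality, by work of Cisinski \cite{Cis}, Kerz-Strunk-Tamme \cite{KST},
Land-Tamme \cite{LT} and Bachmann-Khan-Ravi-Sosnilo \cite{BKRS}. Those proofs
use the six operations or derived blow-ups, neither of which is available
for a bare functor on monoid schemes. What is new here is the criterion; we
claim no new descent theorem for $K$-theory itself. Nor do we settle two
harder problems nearby: Oda's strong factorization conjecture, known with
weights \cite{AP} and in dimension three \cite{TZ}, and the question whether
$K_2$-regularity implies regularity, known for affine toric varieties in
characteristic zero \cite{HH}.

\section{Strata of monoid schemes}\label{sec:strata}

We use the foundations in \cite{CHWW}, with the numbering of the arXiv
version. A monoid scheme is \emph{pctf} if its stalks are quotients of
cancellative torsionfree monoids by ideals. An \emph{abstract blow-up} is a
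cartesian square
\begin{equation}\label{square}
\begin{CD} D @>>> Y\\ @VVV @VVpV\\ C @>>> X\end{CD}
\end{equation}
in which $C$ is defined by a sheaf of ideals, and $p$ is proper and an
isomorphism over $X\setminus C$. It is \emph{finite} if $p$ is finite.

Cones are strongly convex, rational and polyhedral, and a cone is identified
with the fan of its faces. We write $X(\Delta)$ for the toric monoid scheme of
a fan $\Delta$, and $\partial\Delta$ for the complement of its generic point.
Closed subsets carry their reduced equivariant structure.

It costs nothing to allow a grading and a base. Fix an abelian group
$\Gamma$. A \emph{grading} on a monoid scheme gives each nonzero element of
each stalk a degree in $\Gamma$, additively and compatibly with
localization. Graded morphisms preserve the degrees of the elements they do
not send to zero. Fix a graded separated pctf monoid scheme $S$ of finite
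type, and let $\cM$ be the category of all such schemes over $S$. The
category in Theorem \ref{intro} is the case $\Gamma=0$,
$S=\MSpec\{0,1\}$.

\begin{defn}
A \emph{regular pair} on a cone $\sigma$ is a pair of rational linear forms
$f,g$, non-negative on $\sigma$, such that $\sigma$ is generated by vectors
$v$ with $f(v)g(v)=0$. The associated \emph{regular cut} $\sigma_{f,g}$ is the
subdivision consisting of the faces of $\sigma\cap\{f\le g\}$ and of
$\sigma\cap\{f\ge g\}$.
\end{defn}

A regular cut restricts to a regular cut on every face. It is trivial if $f$
or $g$ vanishes on $\sigma$.

\begin{lem}\label{regseq}
Let $A$ be the monoid of integral forms which are non-negative on $\sigma$,
and let $f,g\in A$ be a regular pair of non-units. Then $\chi^f,\chi^g$ is a
regular sequence in $k[A]$ for every nonzero commutative ring $k$.
\end{lem}

\begin{proof}
Since $A$ is cancellative, it suffices to check that $m\in A$ and
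$m+g\in f+A$ imply $m\in f+A$. On a generator of $\sigma$ with $f>0$ we have
$g=0$, so $m\ge f$. On the other generators $m\ge0=f$.
\end{proof}

For the rest of this section $\cF$ is a presheaf of spaces on $\cM$, and
``cartesian'' means homotopy cartesian. We assume that $\cF$ takes the
following squares in $\cM$ to cartesian squares.
\begin{itemize}
\item[(Z)] The squares given by a cover by two open subschemes.
\item[(F)] The finite abstract blow-ups.
\item[(R)] The blow-up of $X(\sigma)$ along $(\chi^f,\chi^g)$, for $f,g$ as in
Lemma \ref{regseq}.
\end{itemize}
Taking $Y=C=X_{\rm red}$ in (F) shows that $\cF(X)\simeq\cF(X_{\rm red})$.
If $X(\Delta)$ is in $\cM$, we call a subdivision $\Delta'$ of $\Delta$
\emph{excisive} if the square
\[
\begin{CD}\cF(X(\Delta)) @>>> \cF(X(\Delta'))\\ @VVV @VVV\\
\cF(\partial\Delta) @>>> \cF(\partial\Delta')\end{CD}
\]
is cartesian.

The closure of a point $x$ of $X\in\cM$ is cancellative and torsionfree. Its
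normalization is a finite homeomorphism from a toric monoid scheme
$X(\Delta_x)$ \cite[1.6.1, 4.4, 6.3, 9.1]{CHWW}. Given \eqref{square}, a point
$x\notin C$ has a unique preimage $y$. The map $X(\Delta_y)\to X(\Delta_x)$ is
proper and birational, so $\Delta_y$ is a subdivision of $\Delta_x$
\cite[10.2]{CHWW}. For closed sets $Z'\subseteq Z\subseteq X$, let $Q(Z,Z')$ be
the square with rows $\cF(Z)\to\cF(p^{-1}Z)$ and $\cF(Z')\to\cF(p^{-1}Z')$.

\begin{lem}\label{strata}
Let $Z\supseteq C$ be closed. If the subdivision $\Delta_y$ of $\Delta_x$ is
excisive for all $x\in Z\setminus C$, then $Q(Z,C)$ is cartesian.
\end{lem}

\begin{proof}
Since $X$ is a finite poset, we can pass from $C$ to $Z$ through closed sets
by adding one point at a time. So it suffices to treat $Q(Z,Z')$ when
$Z\setminus Z'=\{x\}$. The finite map $X(\Delta_x)\to Z$ is an isomorphism
over $\{x\}$. Hence (F) gives
\[
\cF(Z)\simeq\cF(Z')\times_{\cF(\partial\Delta_x)}\cF(X(\Delta_x))
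\simeq\cF(Z')\times_{\cF(\partial\Delta_y)}\cF(X(\Delta_y)).
\]
In the same way
$\cF(p^{-1}Z)\simeq\cF(p^{-1}Z')\times_{\cF(\partial\Delta_y)}\cF(X(\Delta_y))$.
Comparing the two formulas proves the lemma.
\end{proof}

\begin{lem}\label{excisive}
If $X(\sigma)\in\cM$, every regular cut of $\sigma$ is excisive.
\end{lem}

\begin{proof}
We use induction on $\dim\sigma$. We may assume that $f,g$ are integral and
that neither vanishes on $\sigma$. Let \eqref{square} be the square in (R);
the normalization of $Y$ is $X(\sigma_{f,g})$. The points of $X\setminus C$
are the faces $\tau$ on which $f$ or $g$ vanishes. For such a point,
$\Delta_x$ is the image $\sigma/\tau$ of $\sigma$ modulo the span of $\tau$,
and $\Delta_y$ is the image of the star of $\tau$ in $\sigma_{f,g}$.

Let $\tau\ne0$. If only one form vanishes on $\tau$, the star has a single
maximal cone, so $\Delta_y=\Delta_x$. If both vanish, they define a regular
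pair on $\sigma/\tau$ with cut $\Delta_y$, which is excisive by induction.
Thus $Q(\partial\sigma,C)$ is cartesian by Lemma \ref{strata}. So is $Q(X,C)$
by (R), and hence so is $Q(X,\partial\sigma)$. Now apply (F) to the
normalization of $Y$.
\end{proof}

\section{Cut theories}\label{sec:cuts}

Let $V$ be a finite-dimensional $\Q$-vector space and $\pi$ a cone in
$V_\R$. Write $\phi$ for each of the projections $V_\R\oplus\R^m\to V_\R$.

\begin{defn}
The objects of $\Fan(\pi)$ are the fans in the spaces $V_\R\oplus\R^m$,
$m\ge0$, such that $\phi$ maps every nonzero vector of the support into
$\pi\setminus0$. The morphisms are the maps $\mathrm{id}_V\oplus\psi$, with
$\psi$ an integer matrix, which carry each cone into a cone.

A \emph{cut theory} on $\pi$ is a presheaf of spaces $E$ on $\Fan(\pi)$ such
that
\[
E(\Delta)\simeq E(\Delta_1)\times_{E(\Delta_1\cap\Delta_2)}E(\Delta_2)
\]
whenever $\Delta$ is the union of subfans $\Delta_1$ and $\Delta_2$, and such
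that $E(\sigma)\to E(\sigma_{f,g})$ is an equivalence for every regular cut.
\end{defn}

Note that $\pi$ is a terminal object of $\Fan(\pi)$. A fan which is not a
cone is the union of two proper subfans. By induction, $E$ inverts a
subdivision of $\Delta$ as soon as it inverts the induced subdivision of each
cone of $\Delta$.

The next lemma is a standard argument; compare the domination theorem of De
Concini and Procesi \cite{DP} and its use in \cite{BPO}.

\begin{lem}\label{simplicial}
A cut theory inverts every simplicial subdivision of a simplicial fan.
\end{lem}

\begin{proof}
Consider the star subdivision of a simplicial fan at a rational point inside
a two-dimensional cone. On each cone it is trivial or a regular cut, so $E$
inverts it. Given a rational hyperplane, subdivide a two-dimensional cone
crossing it at the point where it crosses. This lowers the number of such
cones by one. Doing so repeatedly, for hyperplanes which cut out all the
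cones of a subdivision $\Delta_1$ of $\Delta_0$, we get a simplicial
subdivision $\Delta_2$ of $\Delta_1$ with $E(\Delta_0)\simeq E(\Delta_2)$. If
$\Delta_1$ is simplicial, we likewise get a subdivision $\Delta_3$ of
$\Delta_2$ with $E(\Delta_1)\simeq E(\Delta_3)$. The lemma follows from the
two-out-of-six property.
\end{proof}

From here to the end of Section \ref{sec:split} we assume $\dim\pi\ge2$. Fix
a Euclidean norm on $V_\R$ and a rational form $h$ which is positive on
$\pi\setminus0$. Put $P=\pi\cap\{h=1\}$, and write $\bar x=x/h(x)$ for
$x\in\pi\setminus0$.

A rational polytope in $P$ is a \emph{join} if the cone over it is
$\pi_0\oplus\sigma$, where the spans of the summands are independent,
$\sigma$ is simplicial, and $\dim\pi_0<\dim\pi$. The empty set, whose cone is
$0$, is a join.

\begin{lem}\label{hull}
There is an $\epsilon>0$ and an inclusion-preserving rule which assigns to
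each subset $K\subseteq P$ of diameter less than $\epsilon$ a join
$U(K)\supseteq K$.
\end{lem}

\begin{proof}
Every $x\in P$ has arbitrarily small neighborhoods in $P$ which are joins.
To see this, let $\Phi$ be the smallest face containing $x$. Near $x$, the
polytope $P$ is the sum of the affine span of $\Phi$ and a pointed cone in a
complementary rational subspace. Let $H$ be a rational cross-section of that
cone close to its apex (empty if $\Phi=P$). Let $T\subseteq\Phi$ be a small
rational simplex which is a neighborhood of $x$ in $\Phi$, and let $t\in T$
be rational. The convex hull of $T$ and $t+H$ is as required.

By Lebesgue's covering lemma, there are numbers $r_0>r_1>\dots>r_{d+1}>0$,
$d=\dim P$, such that every subset of $P$ of diameter at most $2r_{i+1}$ lies
in a join of diameter at most $r_i$. Triangulate $P$ with mesh at most
$r_{d+1}$. By descending induction on $i$, choose for each $i$-simplex $s$ a
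join $U_s$ of diameter at most $r_i$ which contains $s$ and all $U_{s'}$ with
$s'\supsetneq s$. This is possible because these sets all contain $s$.

Let $\epsilon$ be a Lebesgue number for the cover of $P$ by open stars of
vertices. For $K\neq\emptyset$, the vertices whose open star contains $K$ span
a simplex $s(K)$, which shrinks as $K$ grows. Put $U(K)=U_{s(K)}$ and
$U(\emptyset)=\emptyset$.
\end{proof}

\section{Shrinking convex sets}\label{sec:shrink}

Let $\cK$ be the set of nonempty compact convex subsets of $P$. It is compact
in the Hausdorff metric. For a nonempty compact $A\subseteq\pi\setminus0$, let
$\langle A\rangle\in\cK$ be the convex hull of $\{\bar a:a\in A\}$. It depends
continuously on $A$.

\begin{defn}\label{move}
A \emph{move} consists of an open set $O\subseteq\cK$, rational linear forms
$f,g$, and continuous maps $(B,w)\mapsto B^0_w$ and $(B,w)\mapsto B^1_w$ from
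$O\times[0,1]$ to the nonempty compact subsets of $\pi\setminus0$. For all
$B\in O$ we require:
\begin{enumerate}
\item $f,g\ge0$ and $f+g>0$ on $B$;
\item $B^0_0=B^1_0=\{x/(f(x)+g(x)):x\in B\}$;
\item for rational $w$ and rational $x\in B$ there are rational $a\in B^0_w$
and $b\in B^1_w$ with $x=g(x)a+f(x)b$.
\end{enumerate}
For $c\in[0,1]$ we put $B_{w,c}=\langle(1-c)B^0_w+cB^1_w\rangle$.
\end{defn}

By convexity, $B_{0,c}=B$. We need moves which make $B_{w,c}$ smaller than
$B$ for \emph{every} $c$, in the following sense.

For each nonempty proper face $\Phi$ of $P$, choose a rational linear form
$f_\Phi\ge0$ on $P$ whose zero set in $P$ is $\Phi$. Let $\Theta$ be the set of
all $\pm f_\Phi$. Write $m_\theta(B)=\min_B\theta$, and put
\[
\wid(B)=-\sum_{\theta\in\Theta}m_\theta(B),\qquad
\mu(B)=\sum_{\theta\in\Theta}m_\theta(B)+\sum_\Phi\sqrt{m_{f_\Phi}(B)}.
\]
Both functions are continuous. The first is the sum of the widths of $B$ in
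the directions $f_\Phi$, so it bounds the diameter up to a constant factor.
The square roots in $\mu$ give a large reward for moving $B$ off a face.

\begin{prop}\label{local}
Let $B_*\in\cK$ have more than one point, and let $\epsilon>0$. There is a
move with $B_*\in O$ and a number $\kappa>0$ such that, for all $B\in O$ and
$w,c\in[0,1]$,
\[
\mu(B_{w,c})\ge\mu(B)+\kappa w,\qquad
\wid(B_{w,c})\le\wid(B)+\epsilon\kappa w.
\]
\end{prop}

\begin{proof}
\emph{Step 1: two ends.} An \emph{end} of $B_*$ is a form $\theta\in\Theta$ of
one of two types.
\begin{itemize}
\item[(A)] $\theta=f_\Phi$ for a face $\Phi$ meeting $B_*$.
\item[(B)] $\theta(z)>m_\theta(B_*)$ for a chosen $z\in B_*$ which lies in
every face of $P$ meeting $B_*$.
\end{itemize}
There are two ends which are not minimized at a common point of $B_*$. To
find them, consider the minimal faces of $P$ meeting $B_*$, allowing $P$
itself. If there are two, they give two ends of type (A), and their
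intersection misses $B_*$. Suppose that there is only one, $\Phi$. If
$B_*\not\subseteq\Phi$, take $f_\Phi$ of type (A) and $-f_\Phi$ of type (B),
with $z\in B_*\cap\Phi$. If $B_*\subseteq\Phi$, take $\pm\theta$ of type (B),
for any $\theta\in\Theta$ which is not constant on $B_*$.

\smallskip
\emph{Step 2: the move.} Let $\gamma>0$ be a small rational number. The letter
$C$ denotes positive constants independent of $\gamma$, $B$, $w$ and $c$. Write
$u\preceq u'$ if $u'-u\in\pi$. To the first end $\theta$ we attach a rational
form $f$, a number $\delta_f$, a polytope $K_f\subseteq\pi\cap\{f=1\}$, and a
continuous map $r_f$ on $P$ with $r_f(x)\in f(x)K_f$, which takes rational
points to rational points.

In type (A) put $f=f_\Phi$ and $\delta_f=\gamma^2$. Let $K_f$ be the convex hull
of the $\rho/f(\rho)$, where $\rho$ runs over the vertices of $P$ outside
$\Phi$. Using a fixed triangulation of $P$ without new vertices, write
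$x=\sum_\rho\alpha_\rho(x)\rho$ in barycentric coordinates, and put
$r_f(x)=\sum_{\rho\notin\Phi}\alpha_\rho(x)\rho$. Then $0\preceq r_f(x)\preceq x$.

In type (B) put $\delta_f=\gamma$ and $f=\theta-\alpha h$, where $\alpha$ is
rational and $0<m_\theta(B_*)-\alpha<\gamma/2$. Choose a rational point $z'$
in the smallest face containing $z$, with $|z'-z|\le\gamma^2$. Put
$K_f=\{z'/f(z')\}$ and $r_f(x)=f(x)z'/f(z')$. Here $f(z')\ge1/C$. Every facet
of $P$ either contains $z'$ or misses $B_*$. Hence $z'\preceq Cx$ for all $x$
in a fixed neighborhood of $B_*$ in $P$.

The second end gives $g,\delta_g,K_g,r_g$ in the same way. Let $O$ be a ball
about $B_*$ of radius at most $\gamma^2$, so small that
\[
0\le m_f(B)\le\delta_f,\qquad 0\le m_g(B)\le\delta_g\qquad(B\in O).
\]
By Step 1, $f+g\ge1/C$ on every $B\in O$. Put $\psi_f=\max(2\delta_f-f,0)$ and
$\psi_g=\max(2\delta_g-g,0)$. If $x\in B$ and $\psi_f(x)\ne0$, then
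$g(x)\ge1/C$ and $\psi_g(x)=0$. Put $u_f=\psi_fr_f/g$ there, and $u_f=0$
elsewhere. Define $u_g=\psi_gr_g/f$ similarly. In both types,
\begin{equation}\label{small}
0\preceq u_f(x),\,u_g(x)\preceq C\gamma^2x\qquad(x\in B).
\end{equation}
In type (B) this uses that $f\le2\gamma$ wherever $\psi_f\neq0$. Now set
\begin{align*}
B^0_w&=\Bigl\{\frac{x+w\psi_g(x)y-wu_f(x)}{f(x)+g(x)}:x\in B,\ y\in K_g\Bigr\},\\
B^1_w&=\Bigl\{\frac{x+w\psi_f(x)y-wu_g(x)}{f(x)+g(x)}:x\in B,\ y\in K_f\Bigr\}.
\end{align*}
By \eqref{small} these sets lie in $\pi$, and $1/C\le h\le C$ on them. To check
\ref{move}(3), use the same $x$ in both formulas. Take a rational $y$ with
$g(x)y=r_g(x)$ in the first, and one with $f(x)y=r_f(x)$ in the second. The
terms involving $w$ then cancel in $g(x)a+f(x)b$. So we have defined a move.

\smallskip
\emph{Step 3: the losses are of order $w\gamma^2$.} Let $q$ lie in $B^0_w$ or
$B^1_w$, and let it arise from $x\in B$. We claim that, for all $\theta$ and
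$\Phi$,
\begin{equation}\label{loss}
\theta(\bar q)\ge m_\theta(B)-Cw\gamma^2,\qquad
f_\Phi(\bar q)\ge m-Cw\gamma^2\sqrt m,\quad m=m_{f_\Phi}(B).
\end{equation}
At most one correction is made to $x$. Suppose that it is a subtraction, or an
addition coming from an end of type (A). Then $|\bar q-x|\le Cw\gamma^2$ and
$(1-Cw\gamma^2)x\preceq\bar q$, which gives \eqref{loss}.

For an addition coming from an end of type (B), we have
$\bar q=(1-\lambda)x+\lambda z'$ with $0\le\lambda\le Cw\gamma$. The point $z'$
is within $2\gamma^2$ of $B$. So $m_\theta(B)-\theta(z')\le C\gamma^2$, and
\[
m-f_\Phi(z')\le\min(m,C\gamma^2)\le C\gamma\sqrt m.
\]
This proves the claim.

The inequalities \eqref{loss} are linear in $\bar q$, so they hold on all of
$B_{w,c}$. Also, $m'\ge\max(0,m-e\sqrt m)$ implies $\sqrt{m'}\ge\sqrt m-e$ for
$e\ge0$. Hence no summand of $\mu$ drops by more than $Cw\gamma^2$ when $B$ is
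replaced by $B_{w,c}$, and $\wid$ grows by at most $Cw\gamma^2$.

\smallskip
\emph{Step 4: there is a gain of order $w\gamma$.} By symmetry we may assume
that $c\ge1/2$. Write $\delta=\delta_f$ and $m=m_f(B)\le\delta$. Let
$b\in B^1_w$ arise from $x$ and $y$. If $f(x)<2\delta$, then for small $\gamma$
\[
f(\bar b)=\frac{f(x)+w\psi_f(x)}{1+w\psi_f(x)h(y)}
\ge f(x)+\frac w2\psi_f(x)
=\Bigl(1-\frac w2\Bigr)f(x)+w\delta\ge m+\frac{w\delta}2.
\]
If $f(x)\ge2\delta$, then either $\bar b=x$, or $\psi_g(x)\ne0$ and
$f(\bar b)\ge1/C$. So $f(\bar b)\ge m+w\delta/2$ in all cases.

For $a\in B^0_w$, \eqref{loss} gives $f(\bar a)\ge m-Cw\gamma\delta$; use the
second inequality in type (A) and the first in type (B). The normalization of
$(1-c)a+cb$ is a convex combination of $\bar a$ and $\bar b$ in which $\bar b$
has weight at least $1/C$. Hence, for small $\gamma$,
\[
m_f(B_{w,c})\ge m+w\delta/C.
\]
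In type (B), the summand $m_\theta$ of $\mu$ therefore grows by at least
$w\gamma/C$. In type (A) the summand $\sqrt{m_f}$ does, because
$m\le\delta=\gamma^2$. Together with Step 3, this proves the proposition with
$\kappa=\gamma/C$, once $\gamma$ is small enough.
\end{proof}

A \emph{weighted move} is a move together with a continuous function
$\omega:\cK\to[0,1]$ whose support lies in $O$. It defines a continuous map
$T:\cK\times[0,1]\to\cK$, given by $T(B,c)=B_{\omega(B),c}$ for $B\in O$ and by
$T(B,c)=B$ otherwise.

\begin{cor}\label{sequence}
For every $\epsilon>0$ there are weighted moves $T_1,\dots,T_n$ with the
following property. If $\cK_0=\{P\}$ and $\cK_i=T_i(\cK_{i-1}\times[0,1])$,
then $\wid<2\epsilon$ on $\cK_n$.
\end{cor}

\begin{proof}
Let $M>\max\mu-\min\mu$, and apply Proposition \ref{local} with $\epsilon/M$.
By compactness we obtain finitely many weighted moves whose weights have no
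common zero on $\{\wid\ge\epsilon\}$. Each of them fixes $B$ if its weight at
$B$ is zero, and strictly increases $\mu$ otherwise. It increases $\wid$ by at
most $\epsilon/M$ times the increase in $\mu$.

A \emph{round} consists of applying these moves in a fixed order, with
arbitrary parameters $c$. A round which starts in $\{\wid\ge\epsilon\}$ strictly
increases $\mu$. By compactness, it does so by at least some $\kappa_0>0$.
Perform more than $M/\kappa_0$ rounds. Whatever the parameters, one of the
rounds starts with $\wid<\epsilon$. From then on $\wid$ increases by less than
$\epsilon$ in total.
\end{proof}

\section{Splitting generators}\label{sec:split}

Let $E$ be a cut theory on $\pi$. A \emph{diagram} is a finite poset $J$ and an
order-preserving family of cones $\tau_j\in\Fan(\pi)$, $j\in J$, all in one
space $V_\R\oplus\R^m$. It is \emph{split} if
\[
\phi^*:E(\pi)\longrightarrow\holim_{j\in J}E(\tau_j)
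\]
has a left homotopy inverse.

\begin{prop}\label{shrink}
For every $\epsilon>0$ there is a split diagram in which each
$\phi(\tau_j)\cap P$ has diameter less than $\epsilon$.
\end{prop}

\begin{proof}
A \emph{marking} of a diagram is a finite indexed family $\Omega$ of nonzero
rational vectors, together with subfamilies $\Omega_j$ and labels
$B(v)\in\cK$. We require that $\Omega_j$ increase with $j$ and generate
$\tau_j$, and that $\overline{\phi(v)}\in B(v)$.

Take the moves of Corollary \ref{sequence}. A marking is
\emph{$(i,\eta)$-controlled} if for each $j$ there is a $B_j\in\cK_i$ within
distance $\eta$ of every label of $\Omega_j$. We show by induction on $i$ that
for every $\eta>0$ there is a split diagram with such a marking. The case
$i=n$ proves the proposition, because $\phi(\tau_j)\cap P$ lies in the
$\eta$-neighborhood of $B_j$. For $i=0$ take the single cone $\pi$, generated by
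the vertices of $P$, with all labels equal to $P$.

Let $T=T_i$, with data $O,f,g,\omega$. Choose a compact neighborhood
$O'\subseteq O$ of the support of $\omega$. Start from a split diagram with an
$(i-1,\eta')$-controlled marking, where $\eta'$ is small. Rescale so that every
$\phi(v)$ lies in $P$.

Let $J_1$ be the set of $j$ such that all labels of $\Omega_j$ lie in $O'$. It
is closed downwards. If $\eta'$ is small, $\omega$ vanishes on all labels of
$\Omega_j$ for $j\notin J_1$. Call $v$ \emph{active} if it lies in some
$\Omega_j$ with $j\in J_1$.

\smallskip
\emph{Enlarging the cones.} For each active $v$, choose a rational
$w_v\in[0,1]$ within $\eta'$ of $\omega(B(v))$. Put $x=\phi(v)$, and write
$x=g(x)a+f(x)b$ as in \ref{move}(3), for $B(v)$ and $w_v$. Adjoin a new basis
vector $e_v$ to $\R^m$. If $f(x)g(x)\ne0$, put
\[
a_v=a+e_v,\qquad b_v=\frac{v-g(x)a_v}{f(x)}.
\]
If $f(x)=0$, put $a_v=v/g(x)$ and omit $b_v$. If $g(x)=0$, put $b_v=v/f(x)$ and
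omit $a_v$. In all cases $\phi(a_v)=a$ and $\phi(b_v)=b$.

Extend $f\phi$ and $g\phi$ from the old space to forms $\tilde f,\tilde g$ on
the new one, by setting $\tilde f(e_v)=-f(a)$ and $\tilde g(e_v)=1-g(a)$. Then
\[
(\tilde f,\tilde g)(a_v)=(0,1),\qquad(\tilde f,\tilde g)(b_v)=(1,0).
\]
Let $\tilde\tau_j$ be obtained from $\tau_j$ by replacing each active generator
$v$ by $a_v$ and $b_v$. These cones form a diagram. The inclusions
$\tau_j\subseteq\tilde\tau_j$ commute with $\phi$, so the new diagram is again
split.

\smallskip
\emph{Cutting the cones.} For $j\in J_1$, the \emph{level} of a nonzero vector
of $\tilde\tau_j$ is the value of $\tilde f/(\tilde f+\tilde g)$ on it.
Subdivide $[0,1]$ at rational points into intervals of length at most $\eta'$.
Let $Z$ be the poset of the vertices and closed intervals of this subdivision.
For $z\in Z$, let $\tau_{j,z}\subseteq\tilde\tau_j$ consist of $0$ and the
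vectors with level in $z$. It is generated by the vectors
\begin{equation}\label{gens}
(1-c)a_u+cb_v\qquad(u,v\in\Omega_j,\ c\text{ an endpoint of }z)
\end{equation}
which are defined; for $c=0$ these are the $a_u$, and for $c=1$ the $b_v$.

The same description holds for any interval of levels. So the cone belonging
to an interval is generated at its two extreme levels, and cutting it at an
intermediate level is a regular cut. Cutting off the $\tau_{j,z}$ one at a
time, and using both axioms of a cut theory, we obtain
\begin{equation}\label{slabs}
E(\tilde\tau_j)\simeq\holim_{z\in Z}E(\tau_{j,z})\qquad(j\in J_1).
\end{equation}

Let $J'=(J\setminus J_1)\amalg(J_1\times Z)$. Give the two parts their natural
orders, and declare $(j,z)\le j'$ when $j\le j'$ and $j'\notin J_1$. The cones
$\tilde\tau_j$ ($j\notin J_1$) and $\tau_{j,z}$ form a diagram $\tau'$ indexed
by $J'$. Right Kan extension along the projection $q:J'\to J$ gives
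\[
\holim_{J'}E(\tau')\simeq\holim_{j\in J}\ \holim_{q^{-1}(J_{\le j})}E(\tau').
\]
The inner limit is $E(\tilde\tau_j)$. For $j\notin J_1$ this holds because $j$
is the largest element of $q^{-1}(J_{\le j})$. For $j\in J_1$ that poset is
$J_{\le j}\times Z$, and \eqref{slabs} applies. Hence $\tau'$ is split.

\smallskip
\emph{The new marking.} Mark $\tau_{j,z}$ by the vectors \eqref{gens}. For
$j\notin J_1$, mark $\tilde\tau_j$ by the inactive members of $\Omega_j$, and by
the vectors $(1-c)a_u+cb_v$ for active $u,v\in\Omega_j$ and all vertices $c$ of
$Z$. These families increase along $J'$. Inactive vectors keep their labels,
and $(1-c)a_u+cb_v$ receives the label
\[
\bigl\langle(1-c)B(u)^0_{w_u}+cB(v)^1_{w_v}\bigr\rangle.
\]
This is a uniformly continuous function of
$(B(u),B(v),w_u,w_v,c)\in O'\times O'\times[0,1]^3$. For $u,v\in\Omega_j$ it is
therefore close to $T(B(u),c)$, and hence to $T(B_j,c)\in\cK_i$. The error tends
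to zero with $\eta'$, independently of the diagram.

On $\tau_{j,z}$ the parameter $c$ varies by at most $\eta'$. For $j\notin J_1$ we
have $T(B(u),c)=B(u)$ for all $u\in\Omega_j$ and all $c$, so all labels of
$\tilde\tau_j$ are close to $T(B_j,0)$. Thus the new marking is
$(i,\eta)$-controlled if $\eta'$ is small enough.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{prop}\label{vanish}
Let $G$ be a cut theory on $\pi$. If $G(\sigma)$ is contractible for every
simplicial cone $\sigma\subseteq\pi$, then $G(\pi)$ is contractible.
\end{prop}

\begin{proof}
We use induction on $\dim\pi$, for all $V$ and $G$ at once. Cones of dimension
at most two are simplicial. Let $\pi_0\oplus\sigma\subseteq\pi$ be the cone over
a join. Write $V=V_0\oplus V_1$ with $\pi_0\subseteq(V_0)_\R$ and
$\sigma\subseteq(V_1)_\R$. Then $\Delta\mapsto G(\Delta\times\sigma)$ is a cut
theory on $\pi_0$, since a regular pair stays regular when extended by zero on
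$V_1$. It is contractible on simplicial subcones. By induction,
$G(\pi_0\oplus\sigma)$ is contractible.

Take $\epsilon$ from Lemma \ref{hull} and a split diagram from Proposition
\ref{shrink}. Let $\upsilon_j$ be the cone over the join $U(\phi(\tau_j)\cap P)$.
These cones increase with $j$, so $\phi^*$ factors as
\[
G(\pi)\longrightarrow\holim_{j}G(\upsilon_j)\longrightarrow\holim_jG(\tau_j).
\]
The middle space is contractible, and $G(\pi)$ is a homotopy retract of it.
\end{proof}

\begin{thm}\label{polyhedral}
A cut theory $E$ on $\pi$ inverts every subdivision of $\pi$.
\end{thm}

\begin{proof}
Put $L(\Delta)=\hocolim_{\Delta'}E(\Delta')$, where $\Delta'$ runs over the
directed set of subdivisions of $\Delta$. Subdivisions pull back functorially
along morphisms of fans, so $L$ is a presheaf with a natural map $E\to L$. By
cofinality, $L$ inverts all subdivisions.

The subdivisions induced by rational hyperplane arrangements are cofinal for
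a fan and for all its subfans at once. Filtered homotopy colimits preserve
cartesian squares, so $L$ is a cut theory. Simplicial subdivisions are also
cofinal, so $E\to L$ is an equivalence on simplicial fans by Lemma
\ref{simplicial}.

A point of $L(\pi)$ gives compatible base points in all the $L(\Delta)$. The
homotopy fibers of $E\to L$ over these points form a cut theory to which
Proposition \ref{vanish} applies. Hence $E(\pi)\simeq L(\pi)$. The same argument
applies to every subcone of $\pi$. By gluing, $E(\Delta')\simeq L(\Delta')$ for
every subdivision $\Delta'$ of $\pi$, and the theorem follows.
\end{proof}

\begin{thm}\label{main}
Let $\cF$ be a presheaf on $\cM$ with values in an $\infty$-category. If $\cF$
takes the squares {\rm(Z)}, {\rm(F)} and {\rm(R)} to cartesian squares, then it
takes every abstract blow-up in $\cM$ to a cartesian square.
\end{thm}

\begin{proof}
Mapping spaces detect cartesian squares, so we may assume that $\cF$ takes
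values in spaces. By Lemma \ref{strata}, it suffices to show that all
subdivisions are excisive. By (Z), it suffices to treat subdivisions of a cone
$\pi$ with $X(\pi)\in\cM$.

Let $N$ be the lattice of $\pi$, and put $V=N_\Q$. For $\Delta\in\Fan(\pi)$, form
$X(\Delta)$ using the lattice $N\oplus\Z^m$, and give the new characters degree
zero. This defines a functor from $\Fan(\pi)$ to objects of $\cM$ over
$X(\pi)$. No morphism of $\Fan(\pi)$ sends a nonzero cone to zero, so
$\partial\Delta$ is functorial as well.

Fix a point $\beta$ of $\cF(\partial\pi)$. Let $E_\beta(\Delta)$ be the homotopy
fiber of $\cF(X(\Delta))\to\cF(\partial\Delta)$ over the pullback of $\beta$. By
(Z) and Lemma \ref{excisive}, $E_\beta$ is a cut theory. By Theorem
\ref{polyhedral}, $E_\beta(\pi)\simeq E_\beta(\Delta')$ for every subdivision
$\Delta'$ of $\pi$. As $\beta$ is arbitrary, $\Delta'$ is excisive.
\end{proof}

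Let $\cF$ be a presheaf of spectra on the category of Theorem \ref{intro}, with
$\cF(\emptyset)\simeq*$. It has \emph{weak $cdh_k$ descent} \cite[13.2]{CHWW} if
it has the Mayer-Vietoris property for (Z), for (F), and for the blow-ups along
those equivariant centers $C\subseteq X$ whose $k$-realization is regularly
embedded.

\begin{cor}\label{weak}
For every nonzero commutative ring $k$, weak $cdh_k$ descent is equivalent to
$cdh$ descent. In particular, it does not depend on $k$.
\end{cor}

\begin{proof}
By \cite[12.10]{CHWW}, $cdh$ descent is the Mayer-Vietoris property for Zariski
squares and abstract blow-ups, so it implies weak $cdh_k$ descent. The converse
follows from Lemma \ref{regseq} and Theorem \ref{main}.
\end{proof}

\begin{cor}\label{schemes}
Let $k$ be any commutative ring and put $H=\Spec k[\Gamma]$. Let $W\to S_k$ be a
flat $H$-equivariant morphism. Let $\cG$ be a presheaf on the $H$-schemes of
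finite presentation over $W$, with values in an $\infty$-category. Suppose that
$\cG$ has the Mayer-Vietoris property for equivariant Zariski squares, for
equivariant finite abstract blow-ups, and for blow-ups along invariant regular
immersions of codimension two.

Then $\cG$ has the Mayer-Vietoris property for the base change to $W$ of the
$k$-realization of every abstract blow-up in $\cM$.
\end{cor}

\begin{proof}
Realization preserves pullbacks, open and closed immersions, finite morphisms
and blow-ups \cite[\S\S5--7]{CHWW}. So does flat base change, which also
preserves regular immersions. By Lemma \ref{regseq}, Theorem \ref{main} applies
to $X\mapsto\cG(W\times_{S_k}X_k)$.
\end{proof}

For $\Gamma=0$ and $W=S_k=\Spec k$, this contains \cite[Theorem 0.1]{CHWW}, with
no hypothesis on $k$. We end by showing that (R) has to include singular
schemes.

\begin{prop}\label{sharp}
There is a presheaf of spectra on the category of Theorem \ref{intro} which has
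the Mayer-Vietoris property for {\rm(Z)}, {\rm(F)} and all blow-ups of smooth
monoid schemes along smooth equivariant centers, but does not satisfy $cdh$
descent.
\end{prop}

\begin{proof}
Let $A$ be the additive monoid with generators $a,b,c,d$ and relation
$a+b=c+d$. Let $\Lambda$ be the set of rational points in its cone, and put
$T=\MSpec\Lambda_*$. For $t:T\to X$, consider the stalk of $X$ at the image of
the closed point. The elements not sent to the base point form a cancellative
monoid. Let $A_t$ be the set of rational points in its cone. Call $t$
\emph{split} if $A_t\to\Lambda$ has an additive section.

If a composite $T\to X'\to X$ is split, then so is $T\to X'$. Hence the
integer-valued functions on $X(T)$ which vanish at all non-split points form a
presheaf $F$ of abelian groups. We take its Eilenberg-MacLane spectrum.

Open immersions and equivariant closed immersions do not change $A_t$. As $T$
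has a unique closed point, (Z) holds. In a finite abstract blow-up, a stratum
closure meeting $X\setminus C$ has the same normalization as its counterpart in
$Y$. Since $\Lambda$ is normal, $Y(T)\setminus D(T)\to X(T)\setminus C(T)$ is a
bijection preserving $A_t$. So $F(X)\to F(C)$ and $F(Y)\to F(D)$ are surjections
with the same kernel, which gives (F).

If $X$ is smooth, then $A_t\cong\Q_{\ge0}^r\times\Q^s$. In this monoid, an
equation $a'+b'=c'+d'$ allows us to write $a'$ as a summand of $c'$ plus a
summand of $d'$. This property passes to retracts. It fails in $\Lambda$, because
$a,c,d$ span distinct extremal rays. So $F$ vanishes on smooth monoid schemes,
and hence on smooth blow-up squares.

The tautological point of $\MSpec A_*$ is split, so $F(\MSpec A_*)\ne0$. In the
square for the blow-up of its closed point, the other three schemes are smooth.
The Mayer-Vietoris property therefore fails for that square.
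\end{proof}

\end{document}
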